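\documentclass{jpsj2}
\newcommand{\Th}{T_{\rm h}}
\newcommand{\Tc}{T_{\rm c}}
\newcommand{\JL}{J_{\rm L}}
\newcommand{\JR}{J_{\rm R}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cA}{{\cal A}}
\newcommand{\ee}{{\rm e}}

\title{Optimal Asymmetry of Heat Flow in Harmonic Systems with
Self-Consistent Reservoirs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\abst{
The largest possible asymmetry of heat flow is determined for quantum
harmonic systems with self-consistent reservoirs. For a given frequency band
and arbitrary terminal temperatures, an explicit bound on the rectification
ratio is proved for every reciprocal network, whatever its size and topology.
The bound is sharp, and one self-consistent reservoir is enough to approach
it. The same proof covers Fourier conductors of any shape. When the band is
unrestricted, the optimal ratio grows only as $\Lambda/\ln\Lambda$, where
$\Lambda$ is the logarithm of the inverse current, and the optimal prefactor
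is found. The direction of the asymmetry in a junction of gapless and gapped
spin chains is also proved. Reciprocity is essential: without it, the optimal
ratio is of the order of the number of reservoirs.
}

\kword{quantum thermal conduction, thermal rectification, self-consistent
reservoir, reciprocity}

\begin{document}
\maketitle

\section{Introduction}

The rectification of heat has been studied in anharmonic lattices
\cite{TPC,LWC}, quantum impurity models \cite{SN} and nanotubes \cite{Chang}.
A harmonic system between two reservoirs shows no such effect. A simple way
to add inelastic scattering is to attach self-consistent reservoirs (SCRs),
whose temperatures adjust so that they exchange no net heat with the system
\cite{BRV,DR}. Classical harmonic chains with SCRs still do not rectify
\cite{PL,Segal}, but quantum ones do. Saito studied a gapless and a gapped
spin chain joined by a phonon contact with one SCR, and found numerically
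that the current is larger when the gapped chain is hot \cite{Saito}.
Rectification was later obtained perturbatively in a short mass-graded chain
\cite{Pereira}, and numerically in longer chains, where it grew with the
length \cite{BS}. The same mechanism operates in thermal radiation with a
passive intermediate body \cite{LBN}.

These works show that the effect exists in particular structures. They leave
open how large it can be, and whether many SCRs in a suitable arrangement do
better than one. The bounds known to us concern fixed structures, such as a
qubit weakly coupled to two baths \cite{Bhandari} or two Fourier conductors
in series \cite{Peyrard,Dames}. The closest result is that of Shih et al.
\cite{Shih}. They optimized the two-segment conductor, found that the
interface temperature is then the same for both signs of the bias, and
obtained the limit $3$ for conductivities linear in temperature.

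In this paper, we optimize over all networks. Our main result is that no
reciprocal network exceeds the ratio of a matched two-segment junction built
from the two edge frequencies of the band. The value of this two-segment
optimum follows from the matching rule of ref.~\cite{Shih}. What is new is
that it bounds every other structure, at any bias. From this bound we derive
the asymptotically optimal relation between the ratio and the current. We
also show that the bound fails by an arbitrarily large factor when
reciprocity is broken, and we find the optimal order of growth in that case.

The model is defined in \S 2, and the bound is proved in \S 3. In \S 4 we
show that it is sharp and discuss the spin junction and the cost in current.
Nonreciprocal networks are treated in \S 5, and \S 6 is a summary.

\section{Coupled Harmonic Systems}

We set $\hbar=k_{\rm B}=1$. A harmonic system is coupled to two terminals, L
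and R, and to $N$ SCRs. Let $t_{ij}(\omega)\ge0$ be the transmission from
reservoir $i$ to reservoir $j\ne i$, a bounded function of $\omega$. The net
heat flow out of reservoir $i$ is given by the Landauer formula \cite{DR},
which we take as the definition of the model:
\begin{gather}
I_i=\sum_{j\neq i}\left[F_{ij}(T_i)-F_{ji}(T_j)\right],\\
F_{ij}(T)=\int_0^\infty\frac{d\omega}{2\pi}\,t_{ij}(\omega)\,
\varepsilon(\omega,T),\qquad
\varepsilon(\omega,T)=\frac{\omega}{\ee^{\omega/T}-1}.
\end{gather}
Here $\varepsilon(0,T)=T$. Unitarity of scattering gives the sum rule
\begin{equation}
\sum_{j\ne i}t_{ij}(\omega)=\sum_{j\ne i}t_{ji}(\omega). \label{sum}
\end{equation}
The network is called {\em reciprocal} if $t_{ij}=t_{ji}$, as is the case for
oscillators coupled through their positions. A pair with $F_{ij}\not\equiv0$
is called a link, and we assume that the links form a connected graph.

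Fix $0\le\Tc<\Th$ and impose $I_i=0$ at each SCR. We write $\JL$ for the
magnitude of the current when $(T_{\rm L},T_{\rm R})=(\Th,\Tc)$, and $\JR$
for that when the two temperatures are exchanged. The rectification ratio is
\begin{equation}
\cR=\max\{\JR/\JL,\ \JL/\JR\}.
\end{equation}

We need three elementary facts. First, the temperatures of the SCRs exist,
are unique, and lie in $[\Tc,\Th]$. Indeed, $H_i=\sum_jF_{ij}=\sum_jF_{ji}$
is strictly increasing, so $T_i\mapsto H_i^{-1}(\sum_jF_{ji}(T_j))$ maps
$[\Tc,\Th]^N$ continuously into itself and has a fixed point. Suppose that
$T$ and $\tilde T$ are solutions and that $\cA=\{i:T_i>\tilde T_i\}$ is not
empty. Summing $I_i=0$ over $\cA$ for both solutions gives
\[
\sum_{i\in\cA,\,j\notin\cA}[F_{ij}(T_i)-F_{ij}(\tilde T_i)]
=\sum_{i\in\cA,\,j\notin\cA}[F_{ji}(T_j)-F_{ji}(\tilde T_j)].
\]
By connectedness and eq.~(\ref{sum}), some link leaves $\cA$. The left side
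is therefore positive, while the right side is not, a contradiction.
Uniqueness and compactness imply that the currents depend continuously on
$\Tc$ and on the functions $F_{ij}$. Moreover, $\cR$ is unchanged when all
$F_{ij}$ are multiplied by one constant. We may thus use monochromatic links,
$F_{ij}\propto\varepsilon(\omega,\cdot)$, as limits of narrow frequency
windows.

Second, let $\cA$ contain the hot terminal but not the cold one. Summing
$I_i$ over $\cA$ and using eq.~(\ref{sum}), we obtain for the current $J$ and
any temperature $\theta$
\begin{equation}
J=\sum_{i\in\cA,\,j\notin\cA}\Bigl\{[F_{ij}(T_i)-F_{ij}(\theta)]
+[F_{ji}(\theta)-F_{ji}(T_j)]\Bigr\}. \label{cut}
\end{equation}
For $\cA=\{i:T_i>\theta\}$ with $\Tc<\theta<\Th$, every bracket is
nonnegative, and $J>0$.

Third, the heat capacity $C(\omega,T)=\partial_T\varepsilon(\omega,T)$
satisfies
\begin{equation}
\partial_T\ln C(\omega,T)=\frac1T\left[\frac{\omega}{T}
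\coth\frac{\omega}{2T}-2\right]. \label{mono}
\end{equation}
The right side increases strictly with $\omega$. Hence
$C(\omega',T)/C(\omega,T)$ increases strictly with $T$ whenever
$\omega'>\omega$.

\section{Bound on Heat Flow}

Choose a band $0\le\omega_-<\omega_+<\infty$, and normalize the energies of
its two edges:
\begin{equation}
u(T)=\frac{\varepsilon(\omega_-,T)-\varepsilon(\omega_-,\Tc)}
{\varepsilon(\omega_-,\Th)-\varepsilon(\omega_-,\Tc)},\qquad
v(T)=\frac{\varepsilon(\omega_+,T)-\varepsilon(\omega_+,\Tc)}
{\varepsilon(\omega_+,\Th)-\varepsilon(\omega_+,\Tc)}.
\end{equation}
Both increase from $0$ to $1$ on $[\Tc,\Th]$. By eq.~(\ref{mono}), $v$ is a
strictly convex function of $u$, so $v<u$ inside this interval. Define $T_*$
and $\cR_*$ by
\begin{equation}
u(T_*)+v(T_*)=1,\qquad \cR_*=\frac{u(T_*)}{v(T_*)}>1. \label{Rstar}
\end{equation}
The transmission outside the band is measured by
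\begin{equation}
Q=\sum_{i<j}\int_{\omega\notin[\omega_-,\omega_+]}\frac{d\omega}{2\pi}\,
t_{ij}(\omega)\,[\varepsilon(\omega,\Th)-\varepsilon(\omega,\Tc)].
\end{equation}

\medskip\noindent{\bf Theorem 1.} {\em Every reciprocal network satisfies
\begin{equation}
\JR\le\cR_*\JL+Q,\qquad \JL\le\cR_*\JR+Q. \label{main}
\end{equation}
In particular, $\cR\le\cR_*$ if the transmissions vanish outside the band.
The supremum of $\cR$ over such networks equals $\cR_*$, and it is the same
for networks with only one SCR.}
\medskip

We prove eq.~(\ref{main}) here and the last sentence in \S 4. It suffices to
prove the first inequality, since L and R can be relabeled. By continuity we
may assume $\Tc>0$.

Let $T_i$ be the temperatures when L is hot, and $S_i$ those when R is hot.
Reciprocity and $I_i=0$ at the SCRs give, for arbitrary numbers $\phi_i$,
\begin{align}
\sum_{i<j}[F_{ij}(T_i)-F_{ij}(T_j)](\phi_i-\phi_j)
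&=\JL(\phi_{\rm L}-\phi_{\rm R}), \label{weak1}\\
\sum_{i<j}[F_{ij}(S_i)-F_{ij}(S_j)](\phi_i-\phi_j)
&=-\JR(\phi_{\rm L}-\phi_{\rm R}). \label{weak2}
\end{align}
We shall choose the $\phi_i$ as functions of {\em both} profiles, in such a
way that each link contributes a nonnegative amount to the sum of the two
identities. Reducing a bound for all geometries to a local inequality is
familiar from the translation method for composites \cite{Milton}.

\subsection{Test functions}

Put $r=1/\cR_*$ and
\begin{equation}
p(T)=\frac{u'(T)}{u'(T_*)},\qquad q(T)=\frac{v'(T)}{v'(T_*)},\qquad
w=\min\{p,q\}.
\end{equation}
Since $q/p$ increases and equals $1$ at $T_*$, we have $w=p$ above $T_*$ and
$w=q$ below $T_*$. Define $W(T)=\int_{\Tc}^Tw$ and
\begin{equation}
B_1(T,S)=2r\int_{T_*}^T\!\sqrt{wp}+r^2\int_{T_*}^Sp,\qquad
B_2(T,S)=2r\int_{T_*}^T\!\sqrt{wq}+r^2\int_{T_*}^Sq .
\end{equation}
The difference $B_2(S,S)-B_1(S,S)$ vanishes at $S=T_*$. Its derivative,
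$2r\sqrt w(\sqrt q-\sqrt p)+r^2(q-p)$, has the sign of $S-T_*$. Thus
$B_2(S,S)\ge B_1(S,S)$, and the function
\begin{equation}
B_0(T,S)=\begin{cases}
\max\{B_1(T,S),\,B_2(S,S)\}, & T\ge S,\\
B_2(T,S), & T\le S,
\end{cases}
\end{equation}
is continuous across $T=S$. It is Lipschitz on $[\Tc,\Th]^2$.

Equation (\ref{Rstar}) implies $r\,u(T_*)=1-u(T_*)$ and
$r[1-v(T_*)]=v(T_*)$. Therefore
\begin{align}
B_+&\equiv B_1(\Th,\Tc)=\frac{2r[1-u(T_*)]-r^2u(T_*)}{u'(T_*)}
=r\int_{T_*}^{\Th}w,\\
B_-&\equiv B_2(\Tc,\Th)=\frac{-2r\,v(T_*)+r^2[1-v(T_*)]}{v'(T_*)}
=-r\int_{\Tc}^{T_*}w .
\end{align}
Finally, let $B=\min\{B_+,\max\{B_-,B_0\}\}$. Then
\begin{equation}
B(\Th,\Tc)=B_+,\qquad B(\Tc,\Th)=B_-,\qquad B_+-B_-=rW(\Th). \label{corner}
\end{equation}

\subsection{Local inequality}

Let $\kappa(T)>0$ be any continuous function such that
\begin{equation}
\kappa/u'\ \mbox{is nondecreasing},\qquad
\kappa/v'\ \mbox{is nonincreasing}. \label{adm}
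\end{equation}
We claim that along any Lipschitz curve $(T(s),S(s))$ in $[\Tc,\Th]^2$,
\begin{equation}
\kappa(T)\,w(T)\,\dot T^2+\kappa(S)\,\dot S\,\frac{d}{ds}B(T,S)\ge0
\label{local}
\end{equation}
for almost every $s$.

Two Lipschitz functions have the same derivative almost everywhere on the set
where they agree. It is therefore enough to check each of the expressions
that $B$ can take. If $B$ is a constant, or the increasing function
$B_2(S,S)$, both terms are nonnegative. If $B=B_1(T,S)$ with $T\ge S$,
eq.~(\ref{adm}) gives $\kappa(T)\ge\kappa(S)p(T)/p(S)$. The left side of
eq.~(\ref{local}) is then at least
\begin{equation}
\frac{\kappa(S)}{p(S)}\left[\sqrt{w(T)p(T)}\;\dot T+r\,p(S)\,\dot S\right]^2 .
\label{square}
\end{equation}
If $B=B_2(T,S)$ with $T\le S$, eq.~(\ref{adm}) gives
$\kappa(T)\ge\kappa(S)q(T)/q(S)$, and we obtain the same square with $q$ in
place of $p$. This proves the claim.

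\subsection{Sum over links}

Split each $F_{ij}$ into the contributions from inside and outside the band.
For a function $F$ of either kind, and with $B_i=B(T_i,S_i)$, define
\begin{equation}
E=[F(T_i)-F(T_j)][W(T_i)-W(T_j)]+[F(S_i)-F(S_j)](B_i-B_j).
\end{equation}
Take $\phi_i=W(T_i)$ in eq.~(\ref{weak1}) and $\phi_i=B_i$ in
eq.~(\ref{weak2}). By eq.~(\ref{corner}),
\begin{equation}
\sum E=W(\Th)\,(\JL-r\JR). \label{total}
\end{equation}

If $F\not\equiv0$ comes from inside the band, $\kappa=F'$ satisfies
eq.~(\ref{adm}) because of eq.~(\ref{mono}). Join $(T_j,S_j)$ to $(T_i,S_i)$
by the curve on which $F(T(s))$ and $F(S(s))$ are linear in $s\in[0,1]$. On
this curve
\[
\kappa(T)\dot T=F(T_i)-F(T_j),\qquad \kappa(S)\dot S=F(S_i)-F(S_j).
\]
The integral of the left side of eq.~(\ref{local}) is thus exactly $E$, and
$E\ge0$.

If $F$ comes from outside the band, the first term of $E$ is nonnegative and
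the second is at least $-[F(\Th)-F(\Tc)]\,rW(\Th)$. Equation (\ref{total})
now gives $\JL-r\JR\ge-rQ$, which is the first inequality in
eq.~(\ref{main}). \hfill$\Box$

\medskip
In the classical limit $u=v$ and $\cR_*=1$, so the known absence of
rectification \cite{PL,Segal} is recovered.

\subsection{Fourier conductors}

The construction uses only that $u$ and $v$ are normalized $C^1$ functions
with positive derivatives and that $v'/u'$ is nondecreasing. Take any such
pair. Consider a bounded body of any shape and dimension, with Lipschitz
boundary, which has two isothermal contacts and is insulated elsewhere. Let
its conductivity $\kappa({\bf x},T)$ be a bounded, symmetric and uniformly
positive matrix, measurable in ${\bf x}$ and continuous in $T$.

\medskip\noindent{\bf Corollary.} {\em If $\kappa({\bf x},\cdot)$ obeys
eq.~(\ref{adm}) as a quadratic form at every ${\bf x}$, then $\cR\le\cR_*$
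for any pair of stationary profiles in $H^1$ with values in $[\Tc,\Th]$. In
particular, $\cR<3$ in every geometry if $\kappa$ is affine in $T$.}
\medskip

To see this, replace eqs.~(\ref{weak1}) and (\ref{weak2}) by the weak forms
of Fourier's law,
\[
\int\nabla\phi\cdot\kappa(T)\nabla T=\JL(\phi_{\rm L}-\phi_{\rm R}),\qquad
\int\nabla\phi\cdot\kappa(S)\nabla S=-\JR(\phi_{\rm L}-\phi_{\rm R}),
\]
valid for $\phi\in H^1$ constant on each contact. The argument of \S 3.2
gives $\nabla W(T)\cdot\kappa(T)\nabla T+\nabla B\cdot\kappa(S)\nabla S\ge0$
almost everywhere. The square (\ref{square}) becomes
${\bf Z}\cdot\kappa(S){\bf Z}/p(S)$ with
${\bf Z}=\sqrt{w(T)p(T)}\,\nabla T+rp(S)\nabla S$. Integration yields
$\JL\ge r\JR$.

An affine $\kappa$ remains positive on $[\Tc-\delta,\Th+\delta]$ for some
$\delta>0$. It then obeys eq.~(\ref{adm}) with $u'\propto\Th+\delta-T$ and
$v'\propto T-\Tc+\delta$. For this pair $T_*=(\Tc+\Th)/2$ and
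\[
\cR_*=\frac{3(\Th-\Tc)+4\delta}{\Th-\Tc+4\delta}<3 .
\]
The limit found in ref.~\cite{Shih} for two segments therefore holds for all
graded, branched and anisotropic composites.

\section{Extreme Model with One Reservoir}

Consider a reciprocal junction with one SCR, denoted by P and linked to both
terminals. Write
\[
F_{\rm LP}(T)-F_{\rm LP}(\Tc)=g_{\rm L}U(T),\qquad
F_{\rm RP}(T)-F_{\rm RP}(\Tc)=g_{\rm R}V(T),
\]
with $U(\Th)=V(\Th)=1$. The direct link carries the same current
$J_0=F_{\rm LR}(\Th)-F_{\rm LR}(\Tc)$ for both signs of the bias. The
remaining currents are
\begin{align}
\JL-J_0&=g_{\rm L}[1-U(T_{\rm P})]=g_{\rm R}V(T_{\rm P}), \label{one1}\\
\JR-J_0&=g_{\rm R}[1-V(S_{\rm P})]=g_{\rm L}U(S_{\rm P}). \label{one2}
\end{align}
If the contacts are matched, $g_{\rm L}=g_{\rm R}$, then
$T_{\rm P}=S_{\rm P}$ is the root of $U+V=1$, as for the two-segment
conductor of ref.~\cite{Shih}. For $J_0=0$, $U=u$ and $V=v$, we obtain
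$\JR/\JL=\cR_*$ exactly.

This limit is approached by a Hamiltonian system. Couple the three reservoirs
to one phonon coordinate, whose full retarded Green function is $G(\omega)$.
If $\Gamma_\alpha(\omega)$ is the spectral function of reservoir $\alpha$,
then
\begin{equation}
t_{\alpha\beta}(\omega)=4\Gamma_\alpha(\omega)\Gamma_\beta(\omega)
|G(\omega)|^2. \label{caroli}
\end{equation}
Take one oscillator and an ohmic $\Gamma_{\rm P}$. Let $\Gamma_{\rm L}$ and
$\Gamma_{\rm R}$ be smooth and supported in disjoint narrow windows inside
the band, next to $\omega_-$ and $\omega_+$ respectively. Then $J_0=0$. When
both terminal couplings tend to zero in a fixed proportion, $G$ tends to the
Green function of the damped oscillator, and this proportion can be chosen so
that $g_{\rm L}/g_{\rm R}\to1$. Shrinking the windows then gives $U\to u$,
$V\to v$ and $\cR\to\cR_*$. This completes the proof of Theorem 1.

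\subsection{Gapless and gapped chains}

In the spin junction of ref.~\cite{Saito}, both chains and the SCR couple to
the same phonon coordinate, so eq.~(\ref{caroli}) applies. The Green functions
of the chains used there give $\Gamma_{\rm L}\propto\omega$,
$\Gamma_{\rm P}\propto\omega$, and
$\Gamma_{\rm R}\propto\sqrt{\omega^2-\Delta^2}$ above the gap $\Delta$, with
$\Gamma_{\rm R}=0$ below it. Whatever the phonon spectrum, $t_{\rm LP}>0$
almost everywhere, and the ratio
$h(\omega)=t_{\rm RP}/t_{\rm LP}=\Gamma_{\rm R}/\Gamma_{\rm L}$ is
nondecreasing and not constant.

Now $V'/U'$ is proportional to the mean of $h$ with the weight
$t_{\rm LP}(\omega)C(\omega,T)$. The temperature derivative of this mean is
the covariance of $h$ and $\partial_T\ln C$, which is positive by
eq.~(\ref{mono}). Hence $V$ is a strictly convex function of $U$, and $V<U$
for $\Tc<T<\Th$. Inserting this in eqs.~(\ref{one1}) and (\ref{one2}) gives
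\begin{equation}
\JL<J_0+\frac{g_{\rm L}g_{\rm R}}{g_{\rm L}+g_{\rm R}}<\JR . \label{dir}
\end{equation}
The inequality $\JL<\JR$, seen numerically in ref.~\cite{Saito} at $\Tc=0$,
thus holds for every positive gap, every nonzero coupling to the SCR and all
$\Tc<\Th$.

\subsection{Cost in current}

The spectrum of the bosonized chains is unbounded, so we next remove the
restriction on the band. Let $\eta=1-\Tc/\Th$, $\omega_-=0$ and
$\omega_+=z\Th$. Then $u$ is linear, and eq.~(\ref{Rstar}) becomes
\[
v(T_*)=\frac1{1+\cR_*},\qquad \frac{\Th}{T_*}-1=\frac{\eta}{1+\cR_*-\eta}.
\]
As $z\to\infty$, we have $v(T)\to0$ for each $T<\Th$, so $T_*\to\Th$.
Consequently $v(T_*)=[1+o(1)]\exp[-z(\Th/T_*-1)]$, and
\begin{equation}
\eta z=(1+\cR_*-\eta)\,[\ln(1+\cR_*)+o(1)],\qquad
\cR_*\sim\frac{\eta z}{\ln z}. \label{asym}
\end{equation}
For example, at $\Tc=0$ a ratio of $10$ requires frequencies up to about
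$10\ln11\simeq24$ times $\Th$. Such modes carry very little heat. A trade-off
between rectification and current is known in other models
\cite{Khandelwal}. Here its asymptotic form can be found exactly.

\medskip\noindent{\bf Theorem 2.} {\em Fix $\Tc$ and $\Th$. Consider
reciprocal networks with $\sum_{i<j}t_{ij}(\omega)\le K$ for all $\omega$,
and put $\Lambda=\ln(K\Th^2/\max\{\JL,\JR\})$. As $\Lambda\to\infty$,
\begin{equation}
\cR\le[1+o(1)]\,\frac{\eta\Lambda}{\ln\Lambda} \label{trade}
\end{equation}
uniformly over all such networks. The constant $\eta$ cannot be reduced, even
for $K=1$ and one SCR.}
\medskip

To prove this, apply Theorem 1 to the band $[0,z\Th]$ with
$z=\Lambda+2\ln\Lambda$. Then
\[
Q\le\frac{K\Th^2}{2\pi}\,\frac{(1+z)\ee^{-z}}{1-\ee^{-z}}
=O(\Lambda^{-1})\max\{\JL,\JR\}.
\]
Hence $\cR\le\cR_*/[1-O(\Lambda^{-1})]$, and eq.~(\ref{asym}) gives
eq.~(\ref{trade}).

For the converse, take $t_{\rm LR}=0$, $t_{\rm RP}=1$ on $[z\Th,(z+1)\Th]$,
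and $t_{\rm LP}$ constant on $[0,\Th/z]$, both being zero elsewhere. Choose
the constant so that $g_{\rm L}=g_{\rm R}$. Since $g_{\rm R}$ is of order
$\Th^2z\ee^{-z}$, this constant is less than $1$ for large $z$, and we may
take $K=1$. The root of $U+V=1$ again tends to $\Th$. Uniformly for $T$ near
$\Th$,
\[
1-U(T)=[1+o(1)]\frac{\Th-T}{\eta\Th},\qquad
V(T)=[1+o(1)]\,\ee^{-[z+O(1)](\Th/T-1)} .
\]
At the root, $1-U=V=1/(1+\cR)$. It follows that $\cR\ln\cR\sim\eta z$. Also
$\JR\sim g_{\rm R}$, so $\Lambda\sim z$ and
$\cR\sim\eta\Lambda/\ln\Lambda$. \hfill$\Box$

\section{Extreme Model without Reciprocity}

A magnetic field can make $t_{ij}\ne t_{ji}$, leaving only the sum rule
(\ref{sum}) \cite{ZF}. Diodes based on chiral electronic channels \cite{SSJ}
and on nonreciprocal radiating surfaces \cite{surf} have been proposed. We
now ask how much can be gained in this way within the present model.

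Fix the band and the two temperatures. Let $\cR_N$ be the supremum of $\cR$
over networks that have at most $N$ SCRs, obey eq.~(\ref{sum}), and transmit
only inside the band. Write $v=f(u)$, where $f$ is increasing and strictly
convex on $[0,1]$, and define
\begin{align*}
\rho&=\max\left\{\frac{f'(1/4)}{f'(1/2)},\frac{f'(1/2)}{f'(3/4)}\right\}<1,\\
\sigma&=\int_{\Tc}^{\Th}dT\min_{\omega_-\le\omega\le\omega_+}
\frac{C(\omega,T)}{\varepsilon(\omega,\Th)-\varepsilon(\omega,\Tc)}>0 .
\end{align*}

\medskip\noindent{\bf Theorem 3.} {\em For $N=2,6,10,\dots$,
\begin{equation}
\frac{1-\rho}{32}\,(N+2)\le\cR_N\le\frac{N+1}{\sigma}. \label{nonrec}
\end{equation}
Since $\cR_N$ is nondecreasing, it is of exact order $N$.}
\medskip

We begin with the upper bound. Consider the bias with the smaller current.
The temperatures of the reservoirs divide $[\Tc,\Th]$ into at most $N+1$
intervals. One of them, $(\theta_1,\theta_2)$, contributes at least
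$\sigma/(N+1)$ to the integral defining $\sigma$. Let
$\cA=\{i:T_i\ge\theta_2\}$. By eq.~(\ref{sum}), the total transmission
$t_\cA(\omega)$ out of $\cA$ equals that into $\cA$. The current is thus at
least
\[
\int\frac{d\omega}{2\pi}\,t_\cA\,
[\varepsilon(\omega,\theta_2)-\varepsilon(\omega,\theta_1)]
\ \ge\ \frac{\sigma}{N+1}\int\frac{d\omega}{2\pi}\,t_\cA\,
[\varepsilon(\omega,\Th)-\varepsilon(\omega,\Tc)].
\]
For the opposite bias, the current across the same cut is at most the last
integral. This gives the upper bound.

For the lower bound we use a ladder that resembles a counterflow heat
exchanger. Let $n$ be even. The SCRs are $a_k$ and $b_k$ with $1\le k\le n-1$,
so $N=2n-2$. We set $a_0=b_0={\rm L}$ and $a_n=b_n={\rm R}$, and define
\[
x_k=1-\frac kn,\qquad \beta_k=\frac{1}{n[f(x_k)-f(x_{k+1})]}\quad(0\le k<n).
\]
By convexity, $\beta_k$ increases with $k$. The directed links are as follows.
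\begin{center}
\begin{tabular}{llll}
\hline
link & range & frequency & $F$\\
\hline
$a_k\to a_{k+1}$ and $b_{k+1}\to b_k$ & $0\le k<n$ & $\omega_-$ & $u$\\
$a_{k+1}\to a_k$ and $b_k\to b_{k+1}$ & $0\le k<n$ & $\omega_+$ &
$\beta_kv$\\
$a_k\to b_k$ & $1\le k<n$ & $\omega_+$ & $(\beta_k-\beta_{k-1})v$\\
\hline
\end{tabular}
\end{center}
The sum rule holds at both frequencies. The additive constants omitted from
$F$ therefore cancel in all currents.

The ladder is a limit of unitary scatterers. Its low-frequency links form one
loop. Its high-frequency links are the sum of the loops
\[
{\rm R}\to a_{n-1}\to\cdots\to a_k\to b_k\to\cdots\to b_{n-1}\to{\rm R}
\qquad(0\le k<n)
\]
with weights $\beta_k-\beta_{k-1}$, where $\beta_{-1}=0$ and the loop $k=0$
passes once through L. Give each loop its own narrow frequency window, of a
width that reproduces its weight up to a common factor. In that window, let
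the scattering matrix be the corresponding cyclic permutation, that is, an
ideal circulator.

Suppose first that L is hot, and try $u=x_k$ at both $a_k$ and $b_k$. The net
inflows at $a_k$ and $b_k$ are, respectively,
\[
x_{k-1}-x_k+\beta_k[f(x_{k+1})-f(x_k)],\qquad
x_{k+1}-x_k+\beta_{k-1}[f(x_{k-1})-f(x_k)].
\]
Both vanish, so this is the unique stationary state. Its current is
\begin{equation}
\JL=x_0-x_1+\beta_0[f(x_0)-f(x_1)]=\frac2n . \label{small}
\end{equation}

Suppose next that R is hot. Let $y_k$ be the value of $u$ at $a_k$, so that
$y_0=0$ and $y_n=1$. The balance at $a_k$ reads
\[
y_k-y_{k-1}=\beta_k[f(y_{k+1})-f(y_k)].
\]
All steps $d_k=y_{k+1}-y_k$ therefore have the same sign, and they are
positive. With $f[x,y]$ denoting the slope of the chord of $f$ between $x$
and $y$,
\begin{equation}
\frac{d_{k-1}}{d_k}=\frac{f[y_k,y_{k+1}]}{f[x_{k+1},x_k]}
\qquad(1\le k<n). \label{steps}
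\end{equation}
We show that the largest step $d=\max_kd_k$ stays bounded away from zero as
$n$ grows. There are two cases.

i) If $y_{n/2}\ge1/2$, let $m<n/2$ be the last index with $y_m\le1/4$. For
$1\le k<m$ we have $y_{k+1}\le1/4$ and $x_{k+1}\ge1/2$, so eq.~(\ref{steps})
gives $d_{k-1}\le\rho\,d_k$. Hence $1/4<y_{m+1}\le d+d/(1-\rho)$.

ii) If $y_{n/2}<1/2$, let $m>n/2$ be the first index with $y_m\ge3/4$. For
$m\le k<n$ we have $y_k\ge3/4$ and $x_k\le1/2$, so $d_k\le\rho\,d_{k-1}$.
Hence $1/4<1-y_{m-1}\le d/(1-\rho)$.

In both cases $d\ge(1-\rho)/8$. Now apply eq.~(\ref{cut}) to the set of
reservoirs hotter than $\theta$, and let $\theta$ increase to the temperature
of $a_{k+1}$. All brackets are nonnegative, and that of the link
$a_k\to a_{k+1}$ tends to $d_k$. Thus $\JR\ge d\ge(1-\rho)/8$. Together with
eq.~(\ref{small}), this gives $\JR/\JL\ge(1-\rho)n/16$, which is the lower
bound in eq.~(\ref{nonrec}). \hfill$\Box$

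\medskip
The mechanism can be read off from the two profiles. For one bias, the
oppositely directed streams on each leg compensate at every site, and the
temperature falls in $n$ small steps. For the other bias, the compensation
fails and a finite temperature jump survives at any length.

\section{Summary}

We have determined the optimal rectification ratio of reciprocal harmonic
networks with SCRs. For a given band it is the number $\cR_*$ of
eq.~(\ref{Rstar}). A junction with one thermalized contact, the geometry
proposed in ref.~\cite{Saito}, approaches this value when its two leads are
filtered to the band edges and their strengths are matched. No additional
reservoirs, graded masses or long-range links can improve on it. With an
unrestricted band and bounded total transmission, a large ratio $\cR$ forces
the larger of the two currents to be exponentially small in $\cR\ln\cR$.
Without reciprocity, the optimal ratio grows linearly with the number of SCRs,
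even for a fixed band.

These results rest on temperature-independent transmissions, and on inelastic
scattering that is described by one temperature per reservoir. Strongly
anharmonic systems need not obey them. Conversely, a measured violation of
eq.~(\ref{main}) would show that one of these assumptions, or reciprocity,
fails in the sample.

The ladder of \S 5 is tuned to the chosen pair of temperatures, and it is
specified by its scattering matrix. We have not constructed a lattice
Hamiltonian with short-range couplings for it, and we have not determined the
best constant in the linear growth of $\cR_N$.

\end{document}
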